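# Simplex Quantization of a Gaussian Source

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a standard Gaussian vector in $n$ dimensions that is to be represented by one of $k\le n+1$ codewords under mean-squared error. Tarpey conjectured that the best codewords are the vertices of a regular simplex. This was known for $k\le 3$, and is proved here for every $k\ge4$. The least distortion is $n-\frac{k}{k-1}m_k^2$, where $m_k$ is the expected maximum of $k$ independent standard Gaussians, and the optimal codebook is unique up to an orthogonal transformation. The converse rests on a bound that is linear in the empirical distribution of the codeword norms. A point mass is shown to optimize this bound. A sharp bound for quantizing a sampled Gaussian source follows.

## I. Introduction

A vector of $n$ independent standard Gaussian random variables is to be replaced by one of $k$ fixed points, with the least mean-squared error. Where should the points be placed? When the dimension leaves room for them to be equidistant, is that the best choice, or can it pay to give them different norms? This paper answers these questions for all $4\le k\le n+1$.

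Optimal quantizers have been studied mainly in the limits of large blocklength and of high resolution; see [6], [7]. Exact solutions for a given dimension and codebook size are rare. In statistics the optimal codewords are called principal points [4]. For Gaussian sources their span is understood [15], and their symmetric patterns were examined by Tarpey [14], whose conjecture is that $k$ principal points of a standard Gaussian vector form a regular simplex whenever $n\ge k-1$.

Two recent works are closest to ours. The case $k=2$ being classical, Gou and Long [5] proved the case $k=3$, and noted that their method does not reach the tetrahedron. In channel coding, Mulgund [9] resolved the weak simplex conjecture, which concerns codewords of equal norm. That proof adds a common Gaussian variable to all the codeword scores, tilts the measure, and applies a correlation inequality of Nakamura and Tsuji [10]. We borrow these steps. A quantizer, however, may use unequal norms, and these change both the variances of the scores and the thresholds between them.

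Our handling of unequal norms resembles an argument in the work of Boda and Narayan on sampling rate distortion [1]. They use Topsøe's identity [2, Lemma 8.5] to introduce a reference distribution into a Lagrangian. With the reference held fixed, the objective is linear in the pmf of the sampler, so that a point mass is optimal. Here the empirical pmf of the codeword norms takes the place of the sampler, and the reference is the law of the best score under the simplex.

Our contributions are as follows. We bound the distortion of every codebook by a linear functional of the pmf of its norms. We then show that one point mass, located at the radius of the best simplex, uniquely optimizes this functional. Together with [5], this settles Tarpey's conjecture for every $k$.

Section II contains definitions and Section III the results. The proofs are in Section IV, achievability first. One estimate is deferred to the Appendix.

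## II. Preliminaries

Let $X\sim\mathcal N(0,I_n)$. Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\gamma$ be Euler's constant.

**Definition 1.** A *$k$-point codebook* is a list $\mathcal C=(y_1,\dots,y_k)$ of points in $\mathbb R^n$, not necessarily distinct. Its *distortion* is $D(\mathcal C)=\mathbb E\min_i|X-y_i|^2$. It is a *regular simplex of radius $\rho$* if $|y_i|=\rho$ and $\langle y_i,y_j\rangle=-\rho^2/(k-1)$ for $i\ne j$.

For $s\in\mathbb R$, put
$$r=\frac{\phi(s)}{\Phi(s)},\qquad u=s+r,\qquad v=1-ru,\qquad H=-\ln\Phi(s),\qquad \chi=H-\frac{r^2}2 .$$
For a standard Gaussian $Z$, the mean and variance of $s-Z$ given $Z\le s$ are $u$ and $v$. Thus $u>0$ and $0<v<1$. With a dot denoting $d/ds$,
$$\dot u=v,\qquad \dot r=-ru,\qquad \dot H=-r,\qquad \dot v=r(u^2-v).$$
The map $s\mapsto u$ is an increasing bijection onto $(0,\infty)$, and *we regard $r,v,H,\chi$ as functions of $u$*. Then $\chi'=-r$ and $(\ln r)'=-u/v$. Set $\chi(w)=\infty$ for $w\le0$. Minimizing $e^{\mu^2/2}\Phi(w-\mu)$ over $\mu$ gives
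$$e^{-\chi(w)}=\inf_{\mu}\mathbb E\big[e^{\mu Z}\mathbb 1(Z\le w)\big]. \tag{1}$$
In particular, $\chi\ge0$.

Let $S$ be the maximum of $k$ independent standard Gaussians, with density $f=k\Phi^kr$ and mean $m_k$. Inside an expectation, $u$ is evaluated at $s=S$. Integration by parts gives $\mathbb Er=m_k/(k-1)$, so that
$$\sigma\triangleq\mathbb Eu=\frac{k\,m_k}{k-1}.$$
We write $U=u-\sigma$ and $W=kH(u)$. The variable $W$ is standard exponential.

**Definition 2.** The *relative norm* of $y_i$ is $x_i=(|y_i|^2/\sigma^2+1/k)^{1/2}$, and $P_{\mathcal C}$ is the empirical pmf of $x_1,\dots,x_k$. For $x>0$, let
$$u_x=\frac{u+\sigma(x^2-1)/2}{x},\qquad \Theta_x(u)=\frac{\min\{\chi(u_x),\,1+k\chi(u)\}-\chi(u)}{r(u)},\qquad J(x)=\mathbb E\,\Theta_x(u).$$

*Remarks*: (i) Always $x_i\ge k^{-1/2}$, and $x_i=1$ if and only if $|y_i|^2=\sigma m_k$.

(ii) The number $\sigma=\sigma_k$ increases with $k$, since $S$ does so stochastically. From the tables in [8], $\sigma_4>1.3725$, $\sigma_{10}>1.7097$ and $\sigma_{17}>1.906$.

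## III. Results

The regular simplex provides the benchmark.

**Proposition 1.** *For $n\ge k-1$, a regular simplex of radius $\sqrt{\sigma m_k}$ has distortion $n-\sigma m_k$.*

No codebook does better, in any dimension.

**Theorem 2.** *For $k\ge4$, $n\ge1$ and every $k$-point codebook,*
$$D(\mathcal C)\ \ge\ n-\frac{k}{k-1}\,m_k^2 .$$
*Equality holds if and only if $\mathcal C$ is a regular simplex of radius $m_k\sqrt{k/(k-1)}$.*

**Example.** For $k=4$ and $n\ge3$, the tetrahedron of radius $1.1886\ldots$ is optimal, with distortion $n-1.4128\ldots$. Quantizing two coordinates to one bit each gives $n-4/\pi=n-1.2732\ldots$.

The theorem extends to the fixed-set sampling of [1], through the usual reduction of a remote source [3].

**Corollary.** *Let $Y$ be a centered Gaussian vector with covariance $\Sigma$, of which an encoder observes the components $Y_A$ and sends one of $k\ge4$ messages. Let $\lambda>0$ be the largest eigenvalue of the covariance of $\mathbb E[Y|Y_A]$. The mean-squared error in reconstructing $Y$ is at least $\operatorname{tr}\Sigma-\lambda\sigma m_k$. This value is attained if and only if $\lambda$ has multiplicity at least $k-1$.*

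Theorem 2 is derived from the next two statements. The first removes the angles between the codewords and leaves a linear problem.

**Proposition 3.** *For $k\ge2$ and every $k$-point codebook,*
$$D(\mathcal C)\ \ge\ n-\sigma m_k-2\sigma\sum_xP_{\mathcal C}(x)J(x).$$

The second identifies the optimal point mass.

**Theorem 4.** *For $k\ge4$, $J(1)=0$, and $J(x)<0$ for every other $x\ge k^{-1/2}$.*

*Remark*: For $x<1$, the proof of Theorem 4 reduces to finitely many evaluations of $\Phi$, $\Gamma$ and $m_k$. These are displayed, with bounds rounded in the safe direction.

## IV. Proofs

For a codebook $\mathcal C$, take $\xi\sim\mathcal N(0,1)$ independent of $X$, and set
$$G_i=\langle y_i,X\rangle+\frac{\sigma}{\sqrt k}\,\xi,\qquad T=\max_i\Big(G_i-\frac{|y_i|^2}2\Big),\qquad t_s=\sigma s-\frac{\sigma m_k}2 .$$
Then $G_i$ has variance $\sigma^2x_i^2$, and $D(\mathcal C)=n-2\,\mathbb ET$.

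### A. Achievability proof

**Proposition 1**: For the stated simplex, $|y_i|^2=\sigma^2(k-1)/k$ and $\langle y_i,y_j\rangle=-\sigma^2/k$. Hence the $G_i$ are independent $\mathcal N(0,\sigma^2)$ variables. So $T$ has the law of $t_S$, whose mean is $\sigma m_k/2$. ∎

### B. Converse proofs

We begin with a form of the centered correlation inequality of [10]. The proof follows the one-dimensional reduction of Szarek and Werner [13].

**Lemma 5.** *Let $\mathbf Z$ be a standard Gaussian vector and $e_1,\dots,e_k$ unit vectors. For every vector $\theta$ and all reals $w_i$,*
$$\mathbb E\Big[e^{\langle\theta,\mathbf Z\rangle}\prod_i\mathbb 1(\langle e_i,\mathbf Z\rangle\le w_i)\Big]\ge\exp\Big(-\sum_i\chi(w_i)\Big).$$

**Proof:** We first show that for $w>0$ and a log-concave $g\geq0$ on $\mathbb R$,
$$\mathbb E[g(Z)\mathbb 1(Z\le w)]\ge e^{-\chi(w)}\inf_\mu\mathbb E[e^{-\mu Z}g(Z)].\tag{2}$$
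If the left side vanishes, so does the infimum, upon letting $\mu\to\infty$. Otherwise, choose $l(z)=e^{\alpha+\mu z}$ so that $l\phi$ and $g\phi$ have the same mass and first moment on $(-\infty,w]$.

The set $\{g>l\}$ is an interval, and $g-l$ is orthogonal to affine functions on $(-\infty,w]$. Hence either $g=l$ a.e. there, or this interval has endpoints $z_1<z_2<w$. In both cases $g\le l$ on $(w,\infty)$, by log-concavity.

In the second case, let $A$ be the affine function that agrees with $e^{-\mu z}$ at $z_1$ and $z_2$. Then $(e^{-\mu z}-A)(g-l)\le0$. Thus, in both cases,
$$\mathbb E[e^{-\mu Z}g(Z)]\le\mathbb E[e^{-\mu Z}l(Z)]=e^\alpha .$$
By (1), the left side of (2) is at least $e^{\alpha-\chi(w)}$. This proves (2).

Now induct on $k$, the case $k=0$ being clear. We may assume all $w_i>0$. Let $g(z)$ be the conditional expectation, given $\langle e_k,\mathbf Z\rangle=z$, of the integrand without its last indicator. It is log-concave, because marginals of log-concave functions are log-concave [11]. The induction hypothesis, applied to each $\theta-\mu e_k$, bounds the infimum in (2). ∎

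**Proposition 3**: Let $F(s)=\Pr(T\le t_s)$. The event $\{T\le t_s\}$ is
$$\{G_i\le\sigma s+\sigma^2(x_i^2-1)/2\ \text{ for all } i\}.$$
Translate $\xi$ by $\sqrt k\,r$ and apply Lemma 5:
$$F(s)=e^{-kr^2/2}\,\mathbb E\Big[e^{\sqrt k\,r\xi}\prod_i\mathbb 1\Big(\frac{G_i}{\sigma x_i}\le u_{x_i}\Big)\Big]\ge\Phi(s)^k\exp\sum_i\big(\chi(u)-\chi(u_{x_i})\big).\tag{3}$$

We linearize about the reference $\Phi^k$. The claim is that
$$\Phi^k-F\le\Phi^k\,r\sum_i\Theta_{x_i}(u).\tag{4}$$
If $\chi(u_{x_i})\le1+k\chi(u)$ for all $i$, this follows from (3) and the divergence inequality $\Phi^k-F\le\Phi^k\ln(\Phi^k/F)$. Otherwise, one of the minima in Definition 2 equals $1+k\chi(u)$ and the others are nonnegative. Then $r\sum_i\Theta_{x_i}\ge1$, and (4) holds trivially.

Integrating (4),
$$\mathbb ET-\mathbb Et_S=\sigma\int(\Phi^k-F)\,ds\le\frac\sigma k\sum_iJ(x_i).\qquad∎$$

Two lemmas prepare for Theorem 4. Write $p=r/H$ and $c=\chi/H$. The inequality $v\le u^2$ below is due to Sampford [12].

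**Lemma 6.** *(i) $v\le u^2$, the functions $v$ and $u^2/v$ are nondecreasing, and $u/v\le u+9/(8u)$.*

*(ii) The functions $p$ and $c$ are nondecreasing.*

*(iii) $p\ge5v/2$.*

**Proof:** (i) Let $Q=u^2/v$ and $N=(1-v)Q=Q-u^2$. Differentiating in $u$,
$$N'=\frac u{v^2}(1+v-2v^2-N),\qquad Q'=\frac u{v^2}(1+v-N).$$
As $s\to-\infty$, the conditional law of $|s|(s-Z)$ tends to the exponential law, with its moments. So $Q$ and $N$ tend to $1$ as $u\to0$.

Wherever $Q<1$ we have $Q'>0$. A value below $1$ would therefore persist and decrease as $u\downarrow0$, which is impossible. Hence $Q\ge1$ and $\dot v\ge0$.

Wherever $N>\min\{9/8,1+v\}$ we have $N'<0$. The same backward argument gives $N\le\min\{9/8,1+v\}$. This yields $Q'\ge0$ and the bound on $u/v$.

(ii) Since $u$ increases, $H=\int_s^\infty r\le r/u$. Thus $p\ge u$ and $\dot p=p(p-u)\ge0$. Next, $2H-r/u$ has $s$-derivative $r(v/u^2-1)\le0$ and vanishes at $+\infty$. So $p\le2u$, and $r^2/H$ is nonincreasing. Finally, $c=1-r^2/(2H)$.

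(iii) For $s\le-2$, $p/v\ge u/v\ge1/u>5/2$. For $s\ge2.2$, $p>5/2$. In between, both $p$ and $v$ increase, and each value of $p$ below exceeds the next value of $5v/2$.

| $s$ | −2 | −1 | −.5 | 0 | .4 | .6 | .8 | .9 | 1 | 1.1 |
|---|---|---|---|---|---|---|---|---|---|---|
| $p\ge$ | .627 | .828 | .970 | 1.151 | 1.329 | 1.432 | 1.543 | 1.603 | 1.664 | 1.728 |
| $5v/2\le$ | .286 | .498 | .672 | .909 | 1.149 | 1.285 | 1.428 | 1.501 | 1.575 | 1.649 |

| $s$ | 1.2 | 1.3 | 1.35 | 1.4 | 1.5 | 1.6 | 1.7 | 1.8 | 2 | 2.2 |
|---|---|---|---|---|---|---|---|---|---|---|
| $p\ge$ | 1.795 | 1.863 | 1.898 | 1.934 | 2.007 | 2.082 | 2.159 | 2.237 | 2.400 | 2.569 |
| $5v/2\le$ | 1.722 | 1.794 | 1.829 | 1.864 | 1.932 | 1.997 | 2.058 | 2.115 | 2.217 | 2.299 |

∎

The next lemma bounds the spread of $U$ uniformly in $k$. Let $\zeta=-\ln W$, a standard Gumbel variable, and let $j=u/(u+\sigma)$.

**Lemma 7.** *(i) If $B(s)$ is smooth, $fB\to0$ at $\pm\infty$, and $\mathbb E|UB|$, $\mathbb E|\dot B|$ are finite, then $\mathbb E[UB]\le\mathbb E[j(\dot B)_+]$.*

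*(ii) For convex $g$, $\ \mathbb Eg(U)\le\mathbb Eg\big(0.4(\zeta-\gamma)\big)$.*

*(iii) If $w>0$ and $W_*\triangleq\exp(2.5(\sigma-w)-0.58)\ge5$, then $kH(w)\ge W_*$.*

**Proof:** (i) Let $K(s)=\int_s^\infty Uf\ge0$. As $\dot f=(kr-u)f$,
$$\frac d{ds}(jf-K)=\frac f{u+\sigma}\Big[k(1-v)-\sigma^2+\frac{\sigma v}{u+\sigma}\Big].$$
The bracket is decreasing, because $\dot v\ge0$ and $\sigma/(u+\sigma)<k$. Since $jf-K$ vanishes at $\pm\infty$, it is nonnegative. Now use $\mathbb E[UB]=\int K\dot B$.

(ii) By Lemma 6(iii), $0<du/d\zeta=v/p\le0.4$. So $V=0.4(\zeta-\gamma)-U$ is nondecreasing in $\zeta$, with mean zero. Then $g(U+V)\ge g(U)+g'(U)V$, and $\mathbb E[g'(U)V]\ge0$ by Chebyshev's association inequality.

(iii) The same derivative bound gives
$$\sigma-w\le\mathbb E(u-w)_+\le0.4\,I(kH(w)),\qquad I(t)=\int_0^t\frac{1-e^{-q}}q\,dq .$$
The function $I$ increases, and $I(t)\le\ln t+\gamma+e^{-t}/t\le\ln t+0.58$ for $t\ge5$. ∎

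**Theorem 4**: Clearly $J(1)=0$. The case $x<1$ is treated in the Appendix.

For $x\ge1$, drop the truncation, so that $J(x)\le\bar J(x)=\mathbb E[(\chi(u_x)-\chi(u))/r(u)]$ and $\bar J(1)=0$. Fix $x>1$, and put $U_0=\sigma(x^2-1)/2$ and $R=r(u_x)/r(u)$. Then
$$x^2\bar J'(x)=\mathbb E[R(U-U_0)],\qquad \frac d{ds}\ln R=u-\frac{u_x}x\,\frac{v(u)}{v(u_x)} .$$
Here $fR$ has Gaussian tails, which justifies the differentiation and the use of Lemma 7(i) below. We claim that
$$\big(1+(x^2-1)j\big)\frac d{ds}\ln R\le(x^2-1)\,b,\qquad b\triangleq\max\{u-\sigma/2,\ \sigma/2\}.\tag{5}$$

If $u_x\le u$, then $v(u)\ge v(u_x)$. The derivative is then at most $(x^2-1)(u-\sigma/2)/x^2$, and the first factor in (5) is at most $x^2$.

If $u_x>u$, then $v(u)/v(u_x)\ge u^2/u_x^2$ by Lemma 6(i), and the derivative is at most $uU_0/(u+U_0)$. With $w=u/\sigma$, the left side of (5) is then at most
$$(x^2-1)\,\frac\sigma2\cdot\frac{w(1+x^2w)}{(w+1)\big(w+(x^2-1)/2\big)} .$$
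The last fraction is monotone in $x^2$. It equals $1$ at $x=1$ and tends to $2w^2/(w+1)$ as $x\to\infty$. It is therefore at most $\max\{1,2w-1\}$, which proves (5).

Apply Lemma 7(i) to $B=R\,(1+(x^2-1)j)$. With (5), and $dj/ds=\sigma v/(u+\sigma)^2$, this gives
$$x^2\bar J'(x)\le(x^2-1)\,\mathbb E\Big[R\Big(\frac{\sigma uv}{(u+\sigma)^3}+j(b-U)-\frac\sigma2\Big)\Big].$$
For $u\ge\sigma$, the inner expression is at most
$$\frac1{4(u+\sigma)}-\frac{\sigma^2}{2(u+\sigma)}<0 .$$
For $u<\sigma$, we have $j(b-U)=\sigma w(\frac32-w)/(1+w)\le0.34\sigma$. The inner expression is then at most $\frac4{27\sigma}-0.16\sigma<0$. Hence $\bar J'<0$ on $(1,\infty)$. ∎

**Theorem 2**: The inequality follows from Proposition 3 and Theorem 4, and the simplex attains it by Proposition 1.

Suppose that equality holds. Then all $x_i=1$, so (3) gives $F\ge\Phi^k$. Since $\mathbb ET=\mathbb Et_S$, in fact $F=\Phi^k$. For $i\ne j$, the union bound and Bonferroni's inequality now give
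$$\Pr(G_i>\sigma s,\ G_j>\sigma s)\le k\Phi(-s)-(1-\Phi(s)^k)\le\tbinom k2\Phi(-s)^2 .$$
Letting $s\to\infty$ excludes a positive correlation between $G_i$ and $G_j$. On the other hand,
$$\operatorname{Var}\sum_iG_i=\Big|\sum_iy_i\Big|^2+k\sigma^2\ge\sum_i\operatorname{Var}G_i .$$
So all the correlations vanish, that is, $\langle y_i,y_j\rangle=-\sigma^2/k$ for $i\ne j$. ∎

**Corollary**: Write $\mathbb E[Y|Y_A]=C^{1/2}X$ with $X$ standard Gaussian. Let $I$ be the message and $y_i=\mathbb E[X|I=i]$. The error is at least
$$\operatorname{tr}\Sigma-\mathbb E|C^{1/2}y_I|^2\ge\operatorname{tr}\Sigma-\lambda\,\mathbb E|y_I|^2 .$$
Moreover, $n-\mathbb E|y_I|^2=\mathbb E|X-y_I|^2\ge n-\sigma m_k$ by Theorem 2. Equality throughout forces the $y_i$ to form a regular simplex in the top eigenspace of $C$. Conversely, the optimal simplex in that eigenspace attains the bound. ∎

## V. Conclusion

The regular simplex is the unique optimal $k$-point quantizer of a standard Gaussian vector whenever the dimension can hold it. We have proved this for $k\ge4$, the case $k=3$ being that of [5]. The converse turns the choice of codeword norms into a linear problem whose solution is a point mass.

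For $n<k-1$ the inequality in Theorem 2 is strict, and our argument does not identify the optimal codebook.

## Appendix: Proof of Theorem 4 for $x<1$

We compare $\Theta_x$ with an exponential function and bound the excess in the two tails. Put
$$a=\sigma(1-x),\qquad z=\frac{1-x}x,\qquad h=u-u_x=-z\Big(U+\frac a2\Big),$$
$$\sigma'=\min\{\sigma,2\},\qquad\beta=\frac{4\sigma}{\sigma'},\qquad M(h)=\frac{e^{\beta h}-1}\beta .$$
Let $u_1=0.52513\ldots$ be the value of $u$ at $s=-1$. There $r=1.52513\ldots$, $H=1.84102\ldots$ and $v=0.19909\ldots$. Let $u_2=\sigma(1-x^2)/2+x/10$, so that $u\ge u_2$ if and only if $u_x\ge0.1$.

*Step 1: the exponential term.* Define
$$L(t)=\frac{\ln\Gamma(1+t)}t+\gamma,\qquad \ell(x)=\frac{L(1.6z)}{1-x}.$$
The product formula for $\Gamma$ gives
$$L(t)=\sum_{i\ge1}\frac1{i^2}\int_0^1\frac{tw\,dw}{1+tw/i}=\int\frac{t\,d\nu(q)}{1+qt},$$
where the measure $\nu$ has mass $\pi^2/12$ and first moment $\frac13\sum i^{-3}<0.401$. So $L$ is concave, and $L(0+)=0$.

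With $t=1.6z$, we have $\ell=(1.6+t)L(t)/t$. Its $t$-derivative is $\int(1-1.6q)(1+qt)^{-2}d\nu$, which is positive by Chebyshev's inequality. Thus $\ell$ decreases in $x$. Direct evaluation gives
$$\ell(0.56)<1.546,\quad\ell(\tfrac12)<1.602,\quad\ell(\tfrac25)<1.721,\quad\ell(\tfrac13)<1.827,\quad\ell(\tfrac14)<2.006 .$$

Now take $t=0.4\beta z$. Since $\mathbb Ee^{-t\zeta}=\Gamma(1+t)$, Lemma 7(ii) gives $\mathbb Ee^{\beta h}\le\exp(-t(1.25a-L(t)))$. By concavity, $L(t)\le(\sigma/\sigma')L(1.6z)$. Therefore
$$\beta\,\mathbb EM(h)\le-(1-e^{-\Psi}),\qquad\Psi\triangleq1.6\,\frac{a^2}x\cdot\frac{1.25\sigma'-\ell(x)}{\sigma'^2}.\tag{6}$$
The last fraction increases with $\sigma'$. When $\Psi\geq0$, also $\Psi\ge1.6\,\frac{(1-x)^2}x\,(1.25\sigma'-\ell(x))$.

*Step 2: pointwise bounds.* For $u_x>0$ we have $\Theta_x\le\int_{u_x}^ur(w)\,dw/r(u)$, and Lemma 6(i) bounds $-(\ln r)'(w)$ by $w+9/(8w)$.

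(a) *If $h\le0$, then $\Theta_x-M(h)\le(U-1.35)_+\min\{h^2/2,\beta^{-2}\}$.*

Here $u>\sigma/2>u_1$. With $g=u+9/(8u)$, we have $r(u+w)\ge r(u)e^{-gw-w^2/2}$. Let $\beta'=\max\{\beta,g+1/g\}$. The functions $e^{-gw-w^2/2}$ and $e^{-\beta'w}$ cross once on $(0,\infty)$. The first starts above the second and has the larger integral, by the Mills ratio bound $\Phi(-g)/\phi(g)\ge g/(g^2+1)$. Hence
$$\Theta_x\le-\int_0^{|h|}e^{-\beta'w}dw\le M(h)+(\beta'-\beta)\min\{h^2/2,\beta^{-2}\}.$$
Finally, $g+1/g\le\max\{4,u+0.65\}$ and $\beta\ge\max\{4,\sigma+2\}$.

(b) *If $h>0$ and $u\ge\max\{u_1,u_2\}$, then $\Theta_x\le M(h)$.*

Here $u<\sigma$, so $r(w)\le r(u)e^{\beta(u-w)}$ on $[u_1,u]$. For $w<u_1$ we have $r(w)\le r(u_1)\omega(w)$, where $\omega(w)=(u_1/w)^{9/8}e^{(u_1^2-w^2)/2}$. It therefore suffices that
$$\int_q^{u_1}\omega(w)\,dw\le\int_q^{u_1}e^{4(u_1-w)}dw\qquad\text{for }0.1\le q\le u_1 .$$
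The function $\ln\omega(w)-4(u_1-w)$ is convex on $(0,u_1]$ and vanishes at $u_1$ with positive slope. So only $q=0.1$ needs checking. There the left side is at most
$$8u_1\big((10u_1)^{1/8}-1\big)e^{(u_1^2-0.01)/2}<1.106,$$
and the right side exceeds $1.119$.

(c) *If $h>0$, then $\Theta_x-M(h)\le(1+k\chi)/r$. If $u\le u_1$, this bound may be multiplied by $1.24\,h^2/u^2$.*

The first assertion is immediate, as is the second when $h\ge0.9u$. For $h<0.9u$, use $r(w)\le r(u)(u/w)^{3/2}$ and $M(h)\ge h$ to get
$$\Theta_x-M(h)\le2u\big((1-h/u)^{-1/2}-1\big)-h\le4.23\,h^2/u .$$
The last step holds because the power series in $h/u$ has positive coefficients. It remains to note that $(1+k\chi)/r\ge(1+4\chi(u_1))u\ge3.7u$.

*Step 3: the case $u_2\le u_1$.* As a function of $x$, $u_2$ is concave and exceeds $u_1$ at $0$ and at $0.56$. Hence $x>0.56$. It follows that $a\le2(u_1-x/10)/(1+x)<0.602$ and $a^2/x<0.65$. By (6), $\Psi\ge0.144\,a^2/x$, and so
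$$1-e^{-\Psi}\ge0.137\,a^2/x .$$

For the excess in (a), note that $\beta z^2/2\le1.9\,a^2/x$. The density of $\zeta$ at $q$ is at most $e^{-q}$, so Lemma 7(ii) gives
$$\mathbb E\big[(U-1.35)_+(U+0.301)^2\big]\le e^{-\gamma-3.375}\int_0^\infty2.5e^{-2.5w}\,w(w+1.651)^2dw<0.0487 .$$
Thus $\beta$ times the mean of this excess is at most $0.093\,a^2/x$.

The excess in (c) arises only for $u\le u_1$. There, by Lemma 6,
$$W>7.364,\qquad k\chi\le0.3683\,W,\qquad\frac1{ru^2}=\frac r{(1-v)^2}\le\frac{1.292\,W}k .$$
Also $h^2\le a^2(1+x)^2/(4x^2)\le1.087\,a^2/x$. Further, $\beta\le k$, using $m_k\le\sqrt{2\ln k}$ for $k\ge5$. So $\beta$ times the mean of this excess is at most
$$1.24\cdot1.087\cdot1.292\,\frac{a^2}x\int_{7.364}^\infty w(1+0.3683w)e^{-w}dw<0.039\,\frac{a^2}x .$$
Since $0.093+0.039<0.137$, we obtain $J(x)<0$.

*Step 4: the case $u_2>u_1$, $k\le9$.* By Lemma 7(ii), $\beta$ times the mean of the excess in (a) is at most $0.1\,e^{-\gamma-3.375}<0.002$. For any $w\ge u_2$, Lemma 6(ii) bounds the mean of the excess in (c) by
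$$\tau(w)=\frac{1+c(w)\,(kH(w)+1)}{r(w)}\,e^{-kH(w)} .$$
Consequently, for every $k\ge4$,
$$\beta J(x)\le-(1-e^{-\Psi})+0.002+\beta\tau(w).\tag{7}$$

For $k\le9$ we have $\beta=4$. As $x\ge k^{-1/2}$, we have $u_2\le m_k/2+0.1/\sqrt k$. We may therefore take $w$ to be the value of $u$ at the following $s$.

| $k$ | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| $m_k$ | 1.02938 | 1.16296 | 1.26721 | 1.35218 | 1.42360 | 1.48501 |
| $s$ | −.80 | −.55 | −.37 | −.24 | −.14 | −.06 |
| $4\tau(w)\le$ | .023 | .030 | .034 | .035 | .034 | .031 |

It suffices to show that $1-e^{-\Psi}>0.037$. There are three cases.

- If $x\ge\frac12$, then $u_2>u_1$ and $\sigma<1.671$ force $x<0.68$ and $a>0.544$. So $\Psi\ge1.6\cdot0.435\cdot0.0603>0.041$.
- If $x<\frac12$ and $k\in\{5,6\}$, then $x>\frac25$, and $\Psi\ge0.8(1.817-1.721)>0.07$.
- If $x<\frac12$ and $7\le k\le9$, then $x\ge\frac13$, and $\Psi\ge0.8(1.971-1.827)>0.11$.

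*Step 5: the case $u_2>u_1$, $k\ge10$.* For $w\ge u_1$, Lemma 6(i) gives $1/r(w)\le1.18\,w^{9/8}e^{w^2/2}$. Using $c\le1$ and Lemma 7(iii),
$$\beta\tau(w)\le1.18\,\beta\,w^{9/8}e^{w^2/2}(W_*+2)e^{-W_*}.\tag{8}$$
Choose $w$ as below. In each row, $W_*$ and (8) are evaluated at the smallest $\sigma$.

| $x$ | $\sigma\ge$ | $w$ | $W_*\ge$ | (8) $\le$ | $1-e^{-\Psi}\ge$ |
|---|---|---|---|---|---|
| $[1/2,1)$ | 1.7097 | $3\sigma/8+1/20$ | 7.14 | .029 | .051 |
| $[1/3,1/2)$ | 1.7097 | $4\sigma/9+1/30$ | 5.53 | .149 | .219 |
| $[1/4,1/3)$ | 1.7097 | $15\sigma/32+1/40$ | 5.09 | .234 | .243 |
| $(0,1/4)$ | 1.906 | $17\sigma/32$ | 5.22 | .313 | .740 |

The first row uses $a>0.425$, which follows from $u_2>u_1$.

In the last row, $k\ge17$. For $u\ge17\sigma/32$, the quantity $u_x$ is nonincreasing in $x\in(0,\frac14]$, so $\Theta_x\le\Theta_{1/4}$. For smaller $u$, we have $\Theta_x\le(1+k\chi)/r$, and the $h$ belonging to $x=\frac14$ is positive. Hence (7) holds with $\Psi$ evaluated at $x=\frac14$.

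It remains to see that the smallest $\sigma$, say $\sigma_0$, is the worst in each row. The lower bounds for $\Psi$ do not decrease with $\sigma$. In every row, $dw/d\sigma\le17/32$ and $w\ge0.69$. So $W_*\ge5e^{1.17(\sigma-\sigma_0)}$, and the logarithmic derivative of (8) in $\sigma$ is at most
$$\frac1\sigma+\frac{17}{32}\Big(w+\frac9{8w}\Big)-1.17(W_*-1)\le2.1+0.3(\sigma-\sigma_0)-1.17(W_*-1)<0 .$$
The right side of (7) is thus negative in all four rows. ∎
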